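\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Bouncing ball on a cubic limiter. Robust chaos in the corner
bifurcation and its sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ball bouncing with restitution coefficient $R$ on a limiter with periodic,
piecewise cubic displacement is considered. Numerical work has suggested that
chaos sets in when an impact of a $2$-cycle reaches the corner of the limiter's
motion. This scenario is proved here for the exact impact map, and its limits
are found. For the mode with one impact per $k$ periods the outcome is governed
by $d=\frac{2(1+R^2)}{3(1-R^2)}-k$. A chaotic attractor without periodic
windows is created for all $k\geq 2$ and $0<d\leq\frac12$. For large $k$ the
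same holds up to $d_*=\frac23\sqrt{1+\pi^2/\ln^2 15}=1.021\ldots$, and this
constant cannot be increased. In particular, the highest stable mode ends in
chaos for every $R$ close enough to $1$. Of the two transitions reported earlier
for $R=0.85$, one is confirmed and the other is shown to create an attracting
cycle of ten impacts.
\end{abstract}

\section{Introduction}

This paper concerns a point mass which falls under gravity and rebounds
inelastically from a periodically moving limiter. A periodic motion of the ball
can change abruptly when one of its impacts reaches a corner, that is, an
instant at which the limiter's motion is not smooth. A jump of the limiter's
velocity leads to a discontinuous local map \cite{BP}. A jump of its
acceleration leads to a continuous, piecewise smooth map \cite{ODS}, and so to a
border-collision bifurcation \cite{NY,Si16}.

Okni\'nski and Radziszewski \cite{OR} introduced a cubic limiter of the second
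kind and found the amplitudes at which its $2$-cycles reach the corner. From a
bifurcation diagram for $R=0.85$ they concluded that chaotic bands start at these
amplitudes for the modes $k=3,4$. Okishio, Ito and Kitahata \cite{OIK} later
approximated the $2$-cycle for a family of piecewise cubic limiters and observed
the same scenario numerically. We know of no proof of it, and the general theory
does not supply one. The explicit results on robust chaos in
\cite{Mi,BYG,GS21,GhS} assume that both pieces of the map are unstable, whereas
here one piece is stable. The conditions for chaos near a simultaneous border
collision and period doubling in \cite{SM} are for one-dimensional maps. Expanding
cones for return maps \cite{Si20,GS22} can handle a stable piece, but their
hypotheses are checked by computer at individual parameter values. The theorem on
persistence under nonlinear terms in \cite{SG} requires complex multipliers in
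the piece where ours are real.

We take the idea of a cone for a return map from \cite{Si20,GS22}. The new
ingredient is an explicit bound on the return times of all orbits, which remains
effective as the dissipation vanishes. It proves the scenario of \cite{OR} on
explicit intervals of $R$ for every $k\geq2$, and it gives the exact threshold of
the scenario for nearly elastic impacts.

Section 2 recalls the model and states the result. In Section 3 the $2$-cycle is
followed from its birth to the corner, a criterion for chaos is proved and
applied, and attracting cycles beyond the threshold are constructed. Section 4
contains a summary.

\section{Bouncing ball: the model and the corner event}

In the units of \cite{OR} the ball has acceleration $-2$ in flight. The height
of the limiter is $\gamma Y(T)=G\,p(T-\lfloor T\rfloor)$, where
\begin{equation}
p(t)=t\left(t-\tfrac12\right)(t-1),\qquad G=12\sqrt3\,\gamma .
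\end{equation}
The impact times $T_i$ and post-impact velocities $V_i$ obey
\begin{subequations}\label{map}
\begin{align}
\gamma Y(T_{i+1})&=\gamma Y(T_i)-\Delta_{i+1}^2+\Delta_{i+1}V_i,\\
V_{i+1}&=-RV_i+2R\Delta_{i+1}+\gamma(1+R)\dot Y(T_{i+1}),
\end{align}
\end{subequations}
with $\Delta_{i+1}=T_{i+1}-T_i$ and $0<R<1$. The limiter's velocity is
continuous, while its acceleration jumps from $3G$ to $-3G$ at integer times.
These times are the corners. Put
\begin{equation}\label{pars}
\rho=\frac{1-R}{1+R},\qquad m=k\rho,\qquad
\kappa=\frac{2(1+R^2)}{3(1-R^2)}=\frac{1+\rho^2}{3\rho},\qquad d=\kappa-k .
\end{equation}
By \cite[Sec.~3.1]{OR}, the fixed point with one impact per $k$ periods appears
at $G=2m$ and is stable up to a period doubling at
\begin{equation}\label{pd}
G_{pd}=-2m+\sqrt{4m^2+\tfrac43(1+\rho^2)^2}.
\end{equation}
This range is nonempty exactly when $d>0$, so the highest stable mode has
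$0<d\leq1$.

We assume throughout that $k\geq2$ and $0<3\rho d\leq0.29$. As will be seen, this
covers all cases of the theorem below. The $2$-cycle born at (\ref{pd}) then
stays stable until one of its impacts reaches the corner at some
$\gamma=\gamma_{cr}$ (Section 3.1 and 3.2).

Near this event we describe the state by $X=(z,\dot z)$, the height and velocity
at $T=0$ of the parabola on which the ball arrives for the impact close to $T=0$.
Let $P$ send $X$ to the same quantities at $T=2k$. This is the second iterate of
(\ref{map}) in other coordinates. Let $X_{cr}$ be the state of the $2$-cycle at
$\gamma_{cr}$, and let $\varepsilon=\gamma-\gamma_{cr}$.

We call the corner \emph{chaotic} if there is $\chi>0$ such that for all small
$\varepsilon>0$ there is an open set $\Omega_\varepsilon$, at distance
$O(\varepsilon)$ from $X_{cr}$ and of diameter $O(\varepsilon)$, with
$P(\overline{\Omega}_\varepsilon)\subset\Omega_\varepsilon$ and the following
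properties.
\begin{itemize}
\item[(P1)] For any fixed $C$ and small enough $\varepsilon$, every orbit starting
within distance $C\varepsilon$ of $X_{cr}$ enters $\Omega_\varepsilon$.
\item[(P2)] Every orbit in $\Omega_\varepsilon$ has
$\liminf\frac1n\ln\|DP^n\|\geq\chi$. Either one-sided Jacobian may be used at
points with $z=0$.
\item[(P3)] There is $r=r(\varepsilon)>0$ such that every neighbourhood of any
$X\in\Omega_\varepsilon$ contains a point whose orbit departs from that of $X$ by
more than $r$. Thus no cycle in $\Omega_\varepsilon$ is stable.
\item[(P4)] The topological entropy of $P$ on the attractor
$\bigcap_nP^n(\overline{\Omega}_\varepsilon)$ is at least $\chi$.
\end{itemize}

\begin{theorem}
Let $d_*=\frac23\sqrt{1+\pi^2/\ln^215}=1.021\ldots$
\begin{itemize}
\item[(a)] The corner is chaotic for every $k\geq2$ and $0<d\leq\frac12$, that is,
for
\[
\frac{3k-2}{3k+2}<R^2\leq\frac{6k-1}{6k+7}.
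\]
\item[(b)] For every $d_1<d_*$ there is $k_0$ such that the corner is chaotic for
all $k\geq k_0$ and $0<d\leq d_1$. In particular, the corner of the highest stable
mode is chaotic for every $R$ sufficiently close to $1$.
\item[(c)] Let $d_*<d_1<d_2$. For every sufficiently large $k$ there is an open
interval of $R$, with $d_1<d<d_2$, on which the corner is not chaotic: for small
$\varepsilon>0$ an attracting cycle lies within $O(\varepsilon)$ of $X_{cr}$.
\item[(d)] For $R=0.85$ the corner of the mode $k=4$ is chaotic. The corner of the
mode $k=3$ is not: it creates an attracting cycle with $10$ impacts in $30$
periods of the limiter.
\end{itemize}
\end{theorem}

\section{Analytical results}

\subsection{The $2$-cycle from its birth to the corner}

Since $\kappa>2$ and $3m=1+\rho^2-3\rho d$, our assumptions give
\begin{equation}\label{ranges}
\rho<0.172,\qquad \rho^2<0.03,\qquad 0.236<m<0.344 .
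\end{equation}
Consider a $2$-cycle with impact phases $0\leq t_1<t_2<1$ and flight times $k+s$
and $k-s$, where $s=t_2-t_1$. Put
\[
D=k^2-s^2,\qquad q=1-t_1-t_2,\qquad \beta=\frac{G\,(p(t_2)-p(t_1))}{sD}.
\]
Let $W_i$ be the velocity just before the impact at $t_i$. The flight equations give
\begin{equation}\label{vel}
V_{1,2}-W_{1,2}=2k(1\pm\beta s),\qquad
\tfrac12(V_{1,2}+W_{1,2})=\pm s-\beta s^2 .
\end{equation}
The impact law reads $\frac12(V_i+W_i)+\frac\rho2(V_i-W_i)=Gp'(t_i)$. As in
\cite{OIK}, we add and subtract its two instances. Together with the definition of
$\beta$ this yields
\begin{equation}\label{ABC}
\beta k^2=m-\tfrac12Gs^2,\qquad 3Gq=2(1+\beta m),\qquad
4\beta D=G(3q^2-1+s^2).
\end{equation}

At the corner $t_1=0$, so $q=1-s$. The system (\ref{ABC}) is then equivalent to
\begin{subequations}\label{corner}
\begin{gather}
\varphi(s):=(1+\rho^2)\Bigl(2s-\frac{s^2(1-2s)}{D}\Bigr)-\frac{s^2}{1-s}=3\rho d,
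\label{phi}\\
\frac1G=(1-s)\Bigl(\frac32-\frac{m(1-2s)}{2D}\Bigr),\qquad
\beta=\frac{G(1-s)(1-2s)}{2D}.
\end{gather}
\end{subequations}
On $[0,\frac16]$ we have $\varphi'>1$, and $\varphi(\frac16)>0.29$. Hence
(\ref{phi}) has exactly one root $s_{cr}\in(0,\frac16)$, which determines $G_{cr}$
and $\gamma_{cr}$. For $R=0.85$ this reproduces the values $\gamma_{cr}=0.03806$
for $k=3$ and $\gamma_{cr}=0.03284$ for $k=4$ of \cite{OR}. By (\ref{ABC}) we have
$0<\beta m\leq\rho^2$, and therefore
\begin{equation}\label{Gbound}
\frac23\leq G_{cr}\leq\frac{2(1+\rho^2)}{3(1-s_{cr})}\leq0.824 .
\end{equation}

\begin{lemma}\label{branch}
A branch of physical $2$-cycles joins the period doubling (\ref{pd}) to the corner
(\ref{corner}). Along it $G$ and $s$ increase, $G\geq\frac23$, and $t_1>0$ for
$G<G_{cr}$. At the corner $dt_1/dG<0$.
\end{lemma}

\begin{proof}
Use $Z=Gs^2$ as the parameter, with $0\leq Z\leq G_{cr}s_{cr}^2<0.023$. Then
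$\beta=(m-Z/2)/k^2\in(0,0.086)$. By (\ref{ABC}), $G$ is the positive root of
\[
G^2+(4m-3Z)G=4\beta Z+\tfrac43(1+\beta m)^2 ,
\]
and $Z=0$ gives (\ref{pd}). Differentiation with respect to $Z$ yields
\[
(2G+4m-3Z)\,G'=3G+k^{-2}\bigl[4m-4Z-\tfrac43m(1+\beta m)\bigr].
\]
By (\ref{ranges}) the square bracket lies in $(0,4m)$, so $0<G'<\frac32$. Next,
\[
Gs'=\frac{1-s^2G'}{2s},\qquad
G(q+s)'=\frac1{2s}-\frac m{3k^2}-\Bigl(q+\frac s2\Bigr)G'.
\]
The first expression is positive whenever $s\leq\frac12$. Hence $s$ increases to
$s_{cr}$. The second exceeds $3-0.03-1.5>0$ whenever $q+s=1$. So
$t_1=\frac12(1-q-s)$ can cross zero only downwards and with nonzero derivative.
This proves the claims about $t_1$. Since $0<q\leq1$, we also have $t_2<1$ and
$G\geq\frac23$.

Finally, $-\frac14\leq p'\leq\frac12$ on $[0,1]$. At time $t$ into a flight of
length $\Delta\geq\frac{11}6$, the height of the ball above the limiter is
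therefore at least $t(\Delta-t)(1-\frac{3G}{4\Delta})>0$. So no other impacts
occur, and both impacts are transversal.
\end{proof}

\subsection{Stability and the map near the corner}

The quantity $a=2+\gamma\ddot Y$ at the two impacts equals, by (\ref{ABC}),
\begin{equation}\label{a12}
a_{1,2}=-2\beta m\mp3Gs .
\end{equation}
A perturbation of the height by $\xi$ delays the $i$-th impact by
$(1+R)\xi/(V_i-W_i)$. Using (\ref{vel}), we find that a flight of length $\Delta$
and the $i$-th impact act on perturbations of height and velocity by the matrices
\[
\begin{pmatrix}1&\Delta\\0&1\end{pmatrix},\qquad
-R\begin{pmatrix}1&0\\-g_i&1\end{pmatrix},\qquad
g_{1,2}=\frac{2a_{1,2}}{k(1-\rho^2)(1\pm\beta s)}.
\]
The monodromy matrix of the $2$-cycle thus has determinant and trace
\begin{equation}\label{trace}
\delta=R^4,\qquad \tau=R^2\bigl[2-2k(g_1+g_2)+g_1g_2D\bigr].
\end{equation}
Insert (\ref{a12}) and use $R^{-1}-R=4\rho/(1-\rho^2)$. We find that
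$R^{-2}(1-\rho^2)^2(1-\beta^2s^2)(1+\delta-\tau)$ equals
\[
16(\rho^2-\beta m)(1+\beta m)+24(1-\rho^2)G\beta s^2+36G^2s^2D/k^2 .
\]
By (\ref{ABC}), $\rho^2-\beta m=mGs^2/(2k^2)$ and $1+\beta m=\frac32Gq$. Hence
\begin{equation}\label{nu}
\begin{gathered}
\nu:=\frac{1+\delta-\tau}{(1-R^2)^2}
=\frac94\Bigl(\frac{Gs}{\rho}\Bigr)^2\frac{B}{1-\beta^2s^2},\\
B=\frac D{k^2}+\frac{mq}{3k^2}+\frac{2(1-\rho^2)\beta}{3G}.
\end{gathered}
\end{equation}
On the branch $0<B<1.12$ and $Gs\leq0.824/6$, which gives $0<1+\delta-\tau<1$ for
$s>0$. So $0<\tau<1+\delta$, and the $2$-cycle is stable from its birth to the
corner. From now on all these quantities are evaluated at the corner.

The map $P$ is continuous and consists of two analytic pieces. The first impact
occurs after the corner if $z>0$ and before it if $z<0$. At $X_{cr}$ the first piece
has the trace $\tau$. For the second piece $a_1$ is larger by $6G$, so by
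(\ref{trace}) its trace is $\tau-K$, where
\begin{equation}\label{K}
K=\frac{24GR^2}{(1-\rho^2)(1+\beta s)}
\left[1-\frac{a_2D}{k^2(1-\rho^2)(1-\beta s)}\right].
\end{equation}
Since $a_2\leq3Gs\leq0.412$, we have $K>0$.

We now pass to the normal form of \cite{NY}. The two Jacobians share their second
column $(J_{12},J_{22})^{T}$, and $J_{12}=R^2(2k-g_2D)$ is nonzero because it is a
factor of $K$. Replace $\dot z$ by
$\tilde y=(J_{22}z-J_{12}(\dot z-\dot z_{cr}))/\delta+c_0\varepsilon$. For a suitable
constant $c_0$ the linear part of $P$ becomes
\[
(z,\tilde y)\mapsto(\tau_\pm z-\delta\tilde y+\mu\varepsilon,\ z),
\]
where $\tau_\pm$ stands for the trace of the relevant piece. The fixed point of the
first piece has $z=\mu\varepsilon/(1+\delta-\tau)+O(\varepsilon^2)$, and to first
order this is a positive multiple of $t_1$. Lemma \ref{branch} therefore gives
$\mu<0$.

For $\varepsilon>0$ put $(x,y)=(z,\tilde y)/(\mu\varepsilon)$. Then $P$ becomes a
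continuous map $F_\varepsilon$ with two analytic pieces and switching line $x=0$. On
bounded sets each piece is $O(\varepsilon)$-close in $C^1$ to the corresponding
piece of
\begin{equation}\label{F0}
F_0(x,y)=(1+\tau x-Kx^+-\delta y,\ x),\qquad x^\pm=\max(\pm x,0).
\end{equation}
We denote the Jacobians of $F_0$ in $x<0$ and $x>0$ by $A_-$ and $A_+$, and the
eigenvalues of $A_-$ by $\lambda_1,\lambda_2$. The affine piece for $x<0$ has the
attracting fixed point $x=y=x^*=1/(1+\delta-\tau)$, which lies in the wrong half-plane.

\subsection{Return times and a criterion for chaos}

In this subsection we use only $0<\delta<1$, $0<\tau<1+\delta$, and the assumption
\begin{equation}\label{b}
b:=K-\tau>1+\delta .
\end{equation}
Orbits of $F_0$ are solutions of $x_{n+1}=1+\tau x_n-Kx_n^+-\delta x_{n-1}$. Call an
index $n$ a \emph{return} if $x_n>0$. Define
\[
u_0=0,\quad u_1=1,\quad u_{l+1}=\tau u_l-\delta u_{l-1},\qquad
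S_l=u_1+\dots+u_l,\qquad E_l=Ku_l-u_{l+1}.
\]
If $j$ is a return and none of $j+1,\dots,j+l-1$ is, then
\begin{equation}\label{exc}
x_{j+l}=S_l-E_lx_j-\delta u_lx_{j-1}.
\end{equation}
As long as $u_1,\dots,u_M>0$ and $M\geq2$, put $c_M=u_M/u_{M-1}$ and
$H_M=S_M-c_MS_{M-1}$. The recurrence gives $c_2=\tau$, $H_2=1$ and
\begin{equation}\label{ids}
c_{M+1}=\tau-\frac{\delta}{c_M},\qquad H_{M+1}=1+\frac{\delta H_M}{c_M},\qquad
E_M-c_ME_{M-1}=\frac{\delta^{M-1}}{u_{M-1}} .
\end{equation}
By induction $c_M$ decreases and $H_M$ increases with $M$. In this range, and for
$M=1$, we also have $E_M\geq bu_M$, because $u_{M+1}\leq\tau u_M$.

Fix $c\in[0,\tau]$ and measure an orbit by
\[
h_n=x_n+bx_{n-1}^++cx_{n-1}^- .
\]
Given $n$, let $j=j(n)$ be the last return not exceeding $n-2$, and let $M=n-j$.
For any $c'\in[c,\tau]$ we have $h_n\leq x_n+Kx_{n-1}^+-c'x_{n-1}$. The sum
$x_n+Kx_{n-1}^+$ is given by the right side of (\ref{exc}) with $l=M$. Hence
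\begin{equation}\label{key}
h_n\leq(S_M-c'S_{M-1})-(E_M-c'E_{M-1})x_j-\delta(u_M-c'u_{M-1})x_{j-1}.
\end{equation}
The choice $c'=c_M$ removes $x_{j-1}$ and makes the coefficient of $x_j$ negative. We
obtain a bound which does not depend on the past of the orbit:
\begin{equation}\label{short}
h_n\leq H_M\qquad\text{if }u_1,\dots,u_M>0\text{ and }c_M\geq c .
\end{equation}
Suppose next that $u_1,\dots,u_N>0$, that $j$ is a return, and that none of
$j+1,\dots,j+N-1$ is. Since $\delta u_N\leq bE_N$, Eq.~(\ref{exc}) gives
\begin{equation}\label{ret}
x_{j+N}\geq S_N-E_Nh_j .
\end{equation}

\begin{proposition}\label{crit}
Assume (\ref{b}). Suppose that there are $N\geq2$, $c\in[0,\tau]$, $H>0$ and
$\alpha\in[0,1)$ such that
\begin{itemize}
\item[(C1)] $u_1,\dots,u_N>0$ and $(b-\delta)u_N>1$;
\item[(C2)] $S_N>HE_N$;
\item[(C3)] $h_n\leq\max(H,\alpha h_{j(n)})$ on every orbit of $F_0$, whenever
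$j(n)$ exists.
\end{itemize}
Then the corner is chaotic.
\end{proposition}

\begin{proof}
\emph{Step 1: the trapping region.} Every forward orbit of $F_0$ has infinitely many
returns, since otherwise $x_n\to x^*>0$. Iterating (C3), we get $x_n\leq h_n\leq H$
for all large $n$. Regard $1-Kx_n^+$ as a forcing term in a stable linear recurrence.
It follows that $\limsup|x_n|\leq(1+KH)\sum_l|u_l|$.

A continuous map of the plane whose orbits all end up in one bounded set has a compact
global attractor $\mathcal A$ \cite[Ch.~2]{Hale}. This set is the union of the bounded
two-sided orbits and attracts bounded sets uniformly. Like any compact attractor, it
has arbitrarily small open neighbourhoods $\Omega$ with
$F_0(\overline\Omega)\subset\Omega$.

A bounded two-sided orbit has returns arbitrarily far in the past. Otherwise its past
would solve the stable linear recurrence and so be constant, equal to $x^*>0$. Thus
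(C3) gives $h_n\leq H$ for all $n$ on $\mathcal A$. By (\ref{ret}) and (C2),
successive returns on $\mathcal A$ are at most $N$ steps apart. So each point
$X\in\mathcal A$ has the following property:
\begin{equation}\label{visit}
\text{one of the iterates of $X$ of order $0,\dots,N-1$ lies in }\{x>0\}.
\end{equation}
This is an open condition, and we choose $\Omega$ so that it holds on
$\overline\Omega$. By compactness, for small $\varepsilon$ the map $F=F_\varepsilon$
also satisfies $F(\overline\Omega)\subset\Omega$ and (\ref{visit}) on
$\overline\Omega$. Any given disc is sent into $\Omega$ by some iterate of $F_0$, and
hence by the same iterate of $F$ for small $\varepsilon$. Taking for
$\Omega_\varepsilon$ the set $\Omega$ in the original coordinates, we get (P1).

\emph{Step 2: expansion.} Let $1\leq M\leq N$. The ratios $c_l$ decrease, so
$u_M\geq\min(1,u_N)$. By (\ref{b}) and (C1), $(b-\delta)u_M>1$. Consider the cone of
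vectors proportional to $(1,\sigma)$ with $-1\leq\sigma\leq1/c_N$. With $E_0=-1$ we
have
\[
A_-^{M-1}A_+\begin{pmatrix}1\\ \sigma\end{pmatrix}
=-\begin{pmatrix}E_M+\delta\sigma u_M\\ E_{M-1}+\delta\sigma u_{M-1}\end{pmatrix},
\qquad E_M+\delta\sigma u_M\geq(b-\delta)u_M>1 .
\]
For $M=1$ the new slope is $-1/(b+\delta\sigma)\in(-1,0)$. For $M\geq2$ it lies in
$(0,1/c_M)$, by the last identity in (\ref{ids}). So each of these $N$ matrices maps
the cone strictly into itself and expands the first component. Both facts survive small
perturbations of the factors.

An \emph{itinerary} of a point is a sequence of signs $\omega_0\omega_1\dots$ such that
its $i$-th iterate under $F$ satisfies $\omega_ix\geq0$. By (\ref{visit}), any $N$
consecutive signs in an itinerary of a point of $\overline\Omega$ include a plus. Split
the itinerary into blocks, each beginning with a plus. We obtain constants
$C_1,\chi>0$, independent of small $\varepsilon$, such that
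\begin{equation}\label{grow}
|\hat A_{n-1}\cdots\hat A_0v|\geq C_1e^{\chi n}|v|
\end{equation}
whenever $\omega_0=+$, the vector $v$ lies in the cone, and
$\hat A_i=A_{\omega_i}+O(\varepsilon)$. The Jacobians are invertible, so applying
(\ref{grow}) from the first plus onwards gives (P2).

\emph{Step 3: sensitivity and entropy.} Folding could offset the expansion. We exclude
this by the standard comparison of expansion with local complexity, cf.\ \cite{Yo}.

Let $I$ be a horizontal segment in $\Omega\cap\{x>0\}$, and let two of its points share
an itinerary of length $n$. At each step their difference is multiplied by an average of
Jacobians of one piece of $F$, since half-discs are convex. Thus (\ref{grow}) applies.
As $\Omega$ is bounded, the two points are at distance at most $C_2e^{-\chi n}$.

The map $F_0$ is bi-Lipschitz, and $F-F_0$ has Lipschitz constant $O(\varepsilon)$ on a
large disc. So $F$ is a homeomorphism there, and $F^{-1}$ is analytic on either side of
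the analytic curve $F(\{x=0\})$. An analytic half-arc stays, near its endpoint, on one
closed side of such a curve. By induction, near any $X\in\overline\Omega$ each set
$F^{-i}(\{x=0\})$ is empty or consists of two analytic half-arcs issuing from $X$.

Fix $l\geq1$. Two such half-arcs coincide near $X$ or meet there only at $X$. The arcs
with $0\leq i<l$ therefore cut a small disc about $X$ into at most $2l$ sectors. Each
closed sector admits a common itinerary of length $l$. By compactness there is $r>0$
with this property: for every $X\in\overline\Omega$, some list of at most $2l$ words
contains an itinerary of length $l$ of each point within distance $r$ of $X$.

It follows that the points of $I$ which stay within $r$ of a given orbit for $ln$ steps
form a set of length at most
\[
C_2(2l)^ne^{-\chi ln}.
\]
Counting the orbits needed to shadow all of $I$, we see that the entropy on
$\overline\Omega$ is at least $\chi-l^{-1}\ln(2l)$. This entropy equals that on the
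attractor, which contains the nonwandering set. Letting $l\to\infty$ gives (P4).

Now take $l$ with $2l<e^{\chi l}$. Then almost every point of $I$ departs from the given
orbit by more than $r$. By (\ref{visit}), every neighbourhood of a point of $\Omega$ has
an image which contains such a segment $I$. This gives (P3).
\end{proof}

\subsection{Real multipliers and chaos for $d\leq\frac12$}

\begin{lemma}\label{real}
The corner is chaotic if $0<\lambda_2\leq\lambda_1<1$, $\lambda_1\geq\frac23$ and
$b>2+5\delta$.
\end{lemma}

\begin{proof}
We have $u_l=\lambda_2u_{l-1}+\lambda_1^{l-1}=\lambda_1u_{l-1}+\lambda_2^{l-1}$. Thus
all $u_l$ with $l\geq1$ are positive, and $c_l\geq\lambda_1$. By (\ref{ids}),
$H_l\leq H:=1/(1-\lambda_2)$ for all $l\geq2$. So (\ref{short}) gives (C3) with
$c=\alpha=0$.

Let $N$ be the least positive integer for which $S_N>HE_N$. It exists because
$E_l\to0$, and $N\geq2$ because $E_1=b>1$. By minimality,
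\[
\frac{1-\lambda_1^{N-1}}{1-\lambda_1}-\lambda_2u_{N-1}
=(1-\lambda_2)S_{N-1}\leq E_{N-1}\leq(b+\lambda_2)u_{N-1}.
\]
Use $\lambda_1^{N-1}\leq u_N$, $\lambda_1u_{N-1}\leq u_N$ and
$\lambda_2\leq\frac32\delta$. This yields
\[
\frac1{u_N}\leq1+(b+2\lambda_2)\frac{1-\lambda_1}{\lambda_1}
\leq1+\frac{b+3\delta}2<b-\delta ,
\]
which is (C1).
\end{proof}

We can now prove part (a). Let $k\geq2$ and $0<d\leq\frac12$. Then
\[
3\rho d\leq\min\left(\tfrac32\rho,\ 1+\rho^2-6\rho\right)\leq0.204,
\]
so our standing assumption holds. For $s\leq\frac19$ we have
$\varphi(s)\geq1.853(1+\rho^2)s$, and in particular $\varphi(\frac19)>0.205$. Hence
$s_{cr}<\frac19$. Now (\ref{Gbound}) gives $G\leq\frac34(1+\rho^2)$ and
$Gs\leq1.215\rho d$. Since $\beta s<0.01$, Eq.~(\ref{nu}) yields
\[
\nu<3.73\,d^2<1 .
\]
The inequality $\nu<1$ means $\tau>2\sqrt\delta$. So the multipliers are real and
positive, and $\lambda_1\geq R^2$.

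The characteristic polynomial of $A_-$ is nonpositive at $\frac23$ when
\begin{equation}\label{23}
1+\delta-\tau\leq\tfrac13-\tfrac12\delta ,
\end{equation}
and then $\lambda_1\geq\frac23$. Since $1-R^2=4/(3k+3d+2)$, the left side of (\ref{23})
is at most $3.73\,(4/(6k+7))^2$. For $k=2$ this is below $0.1654$, while
$\delta\leq(11/19)^2$ makes the right side exceed $0.1657$. For $k\geq3$ it is below
$\frac19$. Then either $R^2\geq\frac23$, or $\delta<\frac49$ and (\ref{23}) holds. In
all cases $\lambda_1\geq\frac23$.

Finally, $a_2\leq3Gs<0.26$ and $G\geq\frac23$, so (\ref{K}) gives $K>11R^2$. As
$R^2>\frac12$, we have $11R^2-3-6R^4=(3R^2-1)(3-2R^2)>0$. Thus $K>3+6\delta$ and
$b>2+5\delta$. Lemma \ref{real} applies and (a) follows.

For $R=0.85$ we have $\kappa=4.138\ldots$, so the mode $k=4$ is covered by (a). This is
the first claim of (d).

\subsection{Nearly elastic impacts and the threshold $d_*$}

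Let $k\to\infty$ with $d$ in a compact subset of $(0,\infty)$, and put $\zeta=1-R^2$.
Then $k\zeta\to\frac43$ and $\rho\to0$, so the standing assumption holds. By
(\ref{corner}), $s\sim\frac32\rho d$ and $G\to\frac23$. Equations (\ref{nu}) and
(\ref{K}) give, uniformly in $d$,
\begin{equation}\label{lim}
\nu-\tfrac94d^2\to0,\qquad \tau\to2,\qquad K\to16 .
\end{equation}
Between returns the orbit now moves like a damped oscillator. Roughly, a return
multiplies its speed by at most $K-1\to15$, and the threshold is reached when damping
over half an oscillation just compensates for this. We now make this exact.

Suppose that (b) fails. By (a) there is then a sequence of corners which are not chaotic,
with $k\to\infty$ and $d\to d_\infty\in[\frac12,d_*)$. Put
$\nu_\infty=\frac94d_\infty^2$ and let
\[
w''+2w'+\nu_\infty w=0,\qquad w(0)=0,\quad w'(0)=1,\qquad \Sigma(t)=\int_0^tw .
\]
The differences $v_l=u_{l+1}-u_l$ obey $v_l=(1-\zeta)^2v_{l-1}-\nu\zeta^2u_l$. This is a
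consistent one-step scheme with step $\zeta$ for the above equation. Therefore
\begin{equation}\label{conv}
\zeta u_l-w(l\zeta)\to0,\qquad v_l-w'(l\zeta)\to0,
\end{equation}
uniformly for bounded $l\zeta$.

The convergence is in fact uniform in all $l$. Indeed,
$\lambda_{1,2}=1+\zeta(-1\pm\sqrt{1-\nu_\infty}+o(1))$, so
$|\lambda_{1,2}|\leq1-\eta\zeta$ for some $\eta>0$. The formulae
$u_l=\sum_{i<l}\lambda_1^i\lambda_2^{l-1-i}$ and $v_l=(\lambda_1-1)u_l+\lambda_2^l$ then
show that $\zeta u_l$ and $v_l$ are $O((1+l\zeta)e^{-\eta l\zeta})$.

If $\nu_\infty>1$, put $t_*=\pi/\sqrt{\nu_\infty-1}$; otherwise put $t_*=\infty$. The
function $w$ is positive on $(0,t_*)$, and $\mathcal E=(w'^2+\nu_\infty w^2)^{1/2}$ is
nonincreasing. As $t\uparrow t_*$, we have $w\to0$, the integral $\Sigma$ has a positive
limit, and both $-w'$ and $\mathcal E$ tend to $e^{-t_*}$. The condition $d_\infty<d_*$
is equivalent to $15e^{-t_*}<1$. So we can fix $t\in(0,t_*)$ at which
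\begin{equation}\label{choice}
15\Bigl(\frac{w^2}{\Sigma}-w'\Bigr)<1,\qquad
15\,\mathcal E\Bigl(1+\frac{w}{\sqrt{\nu_\infty}\,\Sigma}\Bigr)<1 .
\end{equation}
Take $N=\lfloor t/\zeta\rfloor$, $H=H_{N+1}$ and $c=\min(1,c_{N+1})$. We check the
hypotheses of Proposition \ref{crit} for the late terms of the sequence.

By (\ref{conv}), $u_l$ increases while $l\zeta$ is small, and it remains positive up to
$l=N+1$. Moreover $u_N\to\infty$, $c\to1$ and $b\to14$. This gives (\ref{b}) and (C1).

Since $H=u_{N+1}-S_Nv_N/u_N$, we have, at the chosen $t$,
\[
\zeta^2S_N\to\Sigma,\qquad \zeta E_N\to15w,\qquad \zeta H\to w-\Sigma w'/w .
\]
The first inequality in (\ref{choice}) thus gives (C2).

It remains to check (C3). If $M=n-j\leq N+1$, then $h_n\leq H$ by (\ref{short}). If
$M\geq N+2$, then $x_{j+N}\leq0$, and (\ref{ret}) gives $1\leq E_Nh_j/S_N$. Apply
(\ref{key}) with $c'=1$ and use $x_j+c|x_{j-1}|\leq h_j$. We get $h_n\leq\alpha h_j$,
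where
\[
\alpha=\sup_{M\geq N+2}\left\{\frac{|u_M|E_N}{S_N}
+\max\Bigl(|Kv_{M-1}-v_M|,\ \frac{\delta|v_{M-1}|}{c}\Bigr)\right\}.
\]
On $[t,\infty)$ we have $|w|\leq\mathcal E(t)/\sqrt{\nu_\infty}$ and
$|w'|\leq\mathcal E(t)$. So (\ref{conv}) and the second inequality in (\ref{choice})
give $\limsup\alpha<1$.

Proposition \ref{crit} now shows that the late corners of the sequence are chaotic, a
contradiction. This proves the first statement of (b). The second follows because the
highest stable mode has $d\leq1<d_*$, and its $k$ tends to infinity as $R\to1$.

\subsection{Birth of attracting cycles at the corner}

We look for $N$-cycles of $F_0$ with exactly one point in $x>0$; see \cite{Si16} for the
general theory of such cycles. Put $\Lambda_N=\lambda_1^N+\lambda_2^N$ and
$Q=1-\Lambda_N+\delta^N>0$.

\begin{lemma}\label{cyc}
Suppose that
\begin{equation}\label{S}
|\Lambda_N-Ku_N|<1+\delta^N,\qquad
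K(u_n+\delta^nu_{N-n}-u_N)>Q\quad(1\leq n<N).
\end{equation}
Then for small $\varepsilon>0$ the map $P$ has an attracting $N$-cycle within
$O(\varepsilon)$ of $X_{cr}$, and the corner is not chaotic.
\end{lemma}

\begin{proof}
The response of the linear recurrence to a unit impulse repeated every $N$ steps is
\[
\psi_n=\sum_{i\geq0}u_{n+iN}=\frac{u_n+\delta^nu_{N-n}}{Q},\qquad 0\leq n\leq N .
\]
Put $x_0=x^*Q/(Q+Ku_N)$ and $x_n=x^*-Kx_0\psi_n=x_0\bigl(1-K(\psi_n-\psi_0)\bigr)$. The
first condition in (\ref{S}) gives $x_0>0$, and the second gives $x_n<0$ for
$1\leq n<N$. So this is a cycle of $F_0$ which avoids the switching line. The matrix
$A_-^{N-1}A_+$ has trace $\Lambda_N-Ku_N$ and determinant $\delta^N$, so its eigenvalues
lie inside the unit circle. By the implicit function theorem the cycle persists for
$F_\varepsilon$. Its existence is incompatible with (P1) and (P3).
\end{proof}

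To prove (c), let $d\in[d_1,d_2]$ and let $k$ be large. By (\ref{lim}), $\nu>1$. Hence
$\lambda_{1,2}=R^2e^{\pm i\theta}$, where $4R^2\sin^2(\theta/2)=(\nu-1)\zeta^2$. Thus,
uniformly in $d$,
\[
\frac\pi\theta\sim\frac{t_*(d)}\zeta\sim\frac{3k}4\,t_*(d),\qquad
t_*(d)=\frac{\pi}{\sqrt{9d^2/4-1}} .
\]
The values of $\pi/\theta$ at $d_1$ and $d_2$ differ by an amount which tends to
infinity with $k$. By continuity, $\pi/\theta$ equals an integer $N$ for some
$d\in(d_1,d_2)$. At this parameter value $u_n=R^{2(n-1)}\sin n\theta/\sin\theta$, and
\[
u_N=0,\quad \Lambda_N=-2R^{2N},\quad Q=(1+R^{2N})^2,\quad
u_n+\delta^nu_{N-n}=(1+R^{2N})u_n .
\]
The first condition in (\ref{S}) holds automatically. Since $u_n\geq R^{2N}$ for
$1\leq n<N$, the second holds if $(K-1)R^{2N}>1$. But
\[
(K-1)R^{2N}=15e^{-t_*(d)}+o(1),\qquad 15e^{-t_*(d)}\geq15e^{-t_*(d_1)}>1 .
\]
The inequalities (\ref{S}) are strict, so they hold on an interval of $R$. This proves
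(c).

Consider finally $R=0.85$ and $k=3$. Here $\rho=3/37$, $\delta=0.52200625$ and
$3\rho d=379/1369=0.27684\ldots$ Since $\varphi(0.1519)<0.2768$ and
$\varphi(0.1520)>0.2769$, Eqs.~(\ref{corner}), (\ref{nu}) and (\ref{K}) give
\[
0.1519<s<0.1520,\quad 0.7910<G<0.7912,\quad 1.130<\tau<1.132,\quad 8.9<K<9 .
\]
From $u_3=\tau^2-\delta$, $u_4=\tau^3-2\delta\tau$ and
$u_5=\tau^4-3\delta\tau^2+\delta^2$ we get
\[
u_1,u_2,u_3>0.75,\qquad 0.26<u_4<0.27,\qquad -0.097<u_5<-0.092 .
\]
Hence $\Lambda_5=\tau u_5-2\delta u_4\in(-0.40,-0.37)$ and $Q<1.44$. For $N=5$ the
trace $\Lambda_5-Ku_5$ lies in $(0.4,0.6)$. The left side of the second condition in
(\ref{S}) exceeds $8.9\cdot0.26>2.3$. So Lemma \ref{cyc} yields an attracting $5$-cycle
of $P$, which consists of $10$ impacts in $30$ periods. This completes the proof of (d)
and of the theorem.

The last example corrects the description of the mode $k=3$ in \cite{OR}. It does not
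exclude a coexisting chaotic set, or chaotic bands at slightly larger $\gamma$.

\section{Summary}

The corner scenario of \cite{OR} has been proved for the exact impact map of every mode
$k\geq2$ with $0<d\leq\frac12$. Just beyond $\gamma_{cr}$, all orbits starting
$O(\varepsilon)$-close to the critical cycle enter a region with a uniformly positive
Lyapunov exponent, sensitive dependence and positive entropy. For high modes this holds
for all $d<d_*=1.021\ldots$, while for $d>d_*$ attracting cycles appear in intervals of
$R$ which are asymptotically dense in $d$. Since $d_*>1$, the highest stable mode of a
nearly elastic ball always ends in chaos.

The results are local in $\gamma$, and no explicit value of $k_0$ has been obtained. The
mode $k=1$ has not been treated. For moderate $k$ and $d>\frac12$, Proposition \ref{crit}
and Lemma \ref{cyc} provide sufficient conditions for the two outcomes, but we do not
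claim that they cover all cases.

\end{document}
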